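# A short proof of the attractor theorem for a hinged-free plate driven by a non-conservative force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonheure, Gazzola, Lasiecka and Webster proved that a damped hinged-free plate in a wind flow has a smooth, finite-dimensional global attractor and a generalized exponential attractor. We give a short direct proof that uses no abstract attractor theory. Its main point is that the average of any trajectory over $[t,t+e^{-\gamma t}]$ is exponentially close to the trajectory and bounded in $H^4\times H^2$. This lets us construct one set that carries all the conclusions. The resulting exponential attractor is smooth and finite-dimensional in the energy space itself.

## 1. The theorem

Let $\Omega=(0,\pi)\times(-\ell,\ell)$, $\sigma\in(0,1)$, $k,S>0$, $P,\alpha\in\mathbb R$ and $g\in L^2(\Omega)$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Consider

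$$
u_{tt}+ku_t+\Delta^2u-q(u)\,u_{xx}=g+\alpha u_y,\qquad q(u)=S\|u_x\|^2-P, \tag{1}
$$

with the boundary conditions

$$
u=u_{xx}=0\ \text{ for }x=0,\pi,\qquad u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0\ \text{ for }y=\pm\ell .
$$

Let $H^2_*=\{u\in H^2(\Omega): u=0\text{ for }x=0,\pi\}$, and let $S_t$ be the solution semigroup on $Y=H^2_*\times L^2$. For $B,M\subset Y$ put $\operatorname{dist}(B,M)=\sup_{\xi\in B}\inf_{\eta\in M}\|\xi-\eta\|_Y$.

**Theorem.** *Let $0<\beta<k/2$. There is a compact, forward invariant set $\mathcal M\subset Y$ such that:*

1. *$\mathcal M$ is bounded in $(H^4\cap H^2_*)\times H^2_*$;*
2. *$\operatorname{dist}(S_tB,\mathcal M)\le C_Be^{-\beta t}$ for every bounded $B\subset Y$ and all $t\geq 0$;*
3. *$\mathcal M$ has finite fractal dimension in $Y$;*
4. *$\mathcal A=\bigcap_{t\ge0}S_t\mathcal M$ is the global attractor: it is compact and invariant, and it attracts every bounded set.*

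This contains the main theorem of [1], Theorem 3.1 there, under the same hypotheses. That theorem asserts the existence of:

- a compact global attractor, bounded in $H^4\times H^2_*$ and of finite fractal dimension in $Y$;
- a compact, forward invariant, exponentially attracting subset of $Y$ of finite fractal dimension in the weaker space $\widetilde Y=L^2\times(H^2_*)'$.

The first follows from $\mathcal A\subset\mathcal M$, and the second from the continuity of the embedding $Y\subset\widetilde Y$.

### Previous proofs

The proof in [1] obtains an absorbing ball from a Lyapunov function and a lemma proved by contradiction. It derives a quasi-stability inequality by iterating an observability inequality quoted from Chueshov and Lasiecka [3, Lemma 8.3.1]. It then quotes four abstract results, one each for compactness, dimension, regularity and the exponential attractor [3, Proposition 7.9.4 and Theorems 7.9.6, 7.9.8, 7.9.9]. The last needs a further estimate in a negative norm. The later extension to nonlinear damping by Lasiecka, Rodrigues and Roy [12] also relies on quasi-stability theory.

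For related beam equations, exponential attractors go back to Eden and Milani [7], who used the squeezing property. Another route decomposes each solution into a decaying part and a part estimated in a higher norm [10, 4]. One then applies an abstract existence theorem and the transitivity of exponential attraction [9]. Howell, Lasiecka and Webster [11] followed this route for a clamped Berger plate with a non-conservative force, assuming that $k$ is large.

### What is new

The new step is Lemma 3. It produces a smooth, exponentially attracting set by time averaging, with no decomposition and no higher-order energy estimate. I have not found this argument in the literature. We then build $\mathcal M$ first and obtain $\mathcal A$ as a subset. The separate arguments for compactness, regularity and dimension of $\mathcal A$ disappear, as does the space $\widetilde Y$. A single identity also replaces the observability and contradiction arguments.

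The conclusion is stronger than that of [1] in three ways: $\mathcal M$ is smooth, its dimension is finite in $Y$, and the rate is any number below $k/2$. That threshold is optimal (Remark 1).

The other ideas are known, and we prove what we use of them. Multipliers of the form $u_t+cu$ are classical. Lemma 2 is the quasi-stability inequality of [3, 1], and [3] applies it to time shifts of trajectories on the attractor. Lemma 4 is the short-trajectory argument of Málek and Pražák [13]. Building an exponential attractor from finite nets goes back to [6, 8, 14]; see [5] for a survey. Our dimension count uses the idea behind transitivity [9].

## 2. Setting

Besides the theorems of Rellich and Arzelà–Ascoli, we use two textbook facts. The first is the interpolation inequality on an interval or rectangle,

$$
\|z\|_{H^1}^2\le C\|z\|\,(\|z\|+\|\nabla^2z\|). \tag{2}
$$

The second is the local theory of the equation $U'=JU+G(U)$ in a Hilbert space, where $J$ is skew-adjoint and $G$ is Lipschitz on bounded sets [2, §4.3]. Every initial value has a unique maximal mild solution. It depends continuously on the initial value and is global unless its norm blows up. If $U(0)\in D(J)$, the solution is *classical*: it is $C^1$ and takes values in $D(J)$.

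To put (1) in this form, let

$$
a(u,v)=\int_\Omega \sigma\,\Delta u\,\Delta v+(1-\sigma)\,\nabla^2u:\nabla^2v .
$$

For $u,v\in H^2_*$ we have $(u_x,v_x)=-(u_{xx},v)$ and $\|u\|\le\|u_x\|\le\|u_{xx}\|$. So by (2), $a(u,u)$ is equivalent to $\|u\|_{H^2}^2$ on $H^2_*$. The self-adjoint operator $A$ associated with $a$ is $\Delta^2$ with the boundary conditions above. It satisfies

$$
\|u\|_{H^4}\le C\|Au\|\qquad(u\in D(A)). \tag{3}
$$

This known linear estimate is proved in the appendix for completeness.

Now take $U=(u,u_t)$ and

$$
J(u,v)=(v,-Au),\qquad G(u,v)=\big(0,\;q(u)u_{xx}+\alpha u_y+g-kv\big).
$$

The map $G$ is Lipschitz on bounded subsets of $Y$. The operator $J$ is skew-adjoint for the squared norm $a(u,u)+\|v\|^2$, with domain $Y_1=D(A)\times H^2_*$. Mild solutions are limits of classical ones, so they are the generalized solutions of [1].

From now on we use on $Y$ the equivalent norm

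$$
|(u,v)|^2=a(u,u)+\big\|v+\tfrac k2u\big\|^2,
$$

and on $Y_1$ the norm $|J\xi|$. By (2),

$$
\|z\|_{H^1}\le C\|z\|^{1/2}|Z|^{1/2}\qquad\text{for }Z=(z,v)\in Y. \tag{4}
$$

On any bounded forward invariant set, Duhamel's formula and Gronwall's lemma give constants $C,\omega>0$ with

$$
|S_t\xi-S_t\eta|\le Ce^{\omega t}|\xi-\eta|. \tag{5}
$$

Fix $\beta<\gamma<k/2$. Constants may depend on the parameters, on $\beta$ and $\gamma$, and on the bounded forward invariant set under discussion. They never depend on time or on the individual trajectory.

## 3. One identity, two estimates

We prove the estimates of this section for classical solutions. Their conclusions extend to mild solutions by continuous dependence.

Put $\Lambda=\frac d{dt}+k$. Suppose that $Z=(z,z_t)$ is a classical solution of

$$
z_{tt}+kz_t+Az-q(t)z_{xx}=f
$$

for some scalar function $q(t)$. Then $p=z_t+\frac k2z$ satisfies

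$$
p_t+\tfrac k2p+Az-qz_{xx}=f+\tfrac{k^2}4z .
$$

Taking the inner product with $2p=2z_t+kz$ gives

$$
\Lambda|Z|^2+q\,\Lambda\|z_x\|^2=2\big(f+\tfrac{k^2}4z,\;p\big),\qquad\text{where }\|p\|\le|Z|. \tag{6}
$$

**Lemma 1.** *Solutions are global, and the forward orbit of every bounded set is bounded. There is a bounded forward invariant set $\mathcal D$ that absorbs every bounded set.*

*Proof.* Let $q=q(u(t))$ and $E=1+|U|^2+q^2/(2S)$. Since $S\|u_x\|^2=q+P$,

$$
\Lambda\frac{q^2}{2S}-q\,\Lambda\|u_x\|^2=\frac k{2S}\big(P^2-(q+P)^2\big)\le\frac{kP^2}{2S}.
$$

Also $\|u\|^2\le\|u_x\|^2\le CE^{1/2}$, so (4) gives $\|u\|_{H^1}\le CE^{3/8}$. Hence (6), with $z=u$ and $f=g+\alpha u_y$, yields

$$
E'+kE\le C+C(1+\|u\|_{H^1})|U|\le C_0E^{7/8},
$$

where $C_0$ depends only on the parameters. Thus $E'\le-kE/2$ whenever $E\ge R:=(2C_0/k)^8$, and so

$$
E(t)\le\max\{R,\;e^{-kt/2}E(0)\}.
$$

As a function on $Y$, $E$ is continuous, bounded on bounded sets, and at least $|U|^2$. The lemma follows with $\mathcal D=\{E\le R\}$. ∎

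**Lemma 2.** *The difference $Z=(z,z_t)$ of two trajectories in a bounded forward invariant set satisfies*

$$
|Z(t)|\le C_1\Big(e^{-\gamma t}|Z(0)|+\sup_{0\le s\le t}\|z(s)\|\Big). \tag{7}
$$

*Proof.* Write $z=u-v$. Then (6) holds with

$$
q=q(u(t)),\qquad f=\alpha z_y+S\,(u_x+v_x,z_x)\,v_{xx}.
$$

We have $\|f\|\le C\|z\|_{H^1}$, and both $q$ and $q'=-2S(u_{xx},u_t)$ are bounded.

Let $\Phi=|Z|^2+q\|z_x\|^2$. Then $\Lambda\Phi$ equals the right side of (6) plus $q'\|z_x\|^2$. By (4) and Young's inequality, for every $\varepsilon>0$,

$$
|\Lambda\Phi|+\big|\Phi-|Z|^2\big|\le C\|z\|_{H^1}|Z|\le C\|z\|^{1/2}|Z|^{3/2}\le\varepsilon|Z|^2+C_\varepsilon\|z\|^2. \tag{8}
$$

Since $k-2\gamma>0$, a small enough $\varepsilon$ gives

$$
\Phi'+2\gamma\Phi=\Lambda\Phi-(k-2\gamma)\Phi\le C\|z\|^2,\qquad |Z|^2\le2\Phi+C\|z\|^2 .
$$

Integrate the first inequality, use $\Phi(0)\le C|Z(0)|^2$, and insert the result into the second. ∎

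## 4. Smoothing by averaging

**Lemma 3.** *There is a forward invariant set $X$, bounded in $Y_1$, with*

$$
\operatorname{dist}(S_t\mathcal D,X)\le Ce^{-\gamma t}.
$$

*Trajectories in $X$ satisfy $|U'|\le C$.*

*Proof.* Let $U$ be a trajectory in a bounded forward invariant set. Since $\|u_t\|\le C$, we have $\|u(s+h)-u(s)\|\le Ch$. Applying (7) to $U(\cdot+h)$ and $U$ gives

$$
|U(t+h)-U(t)|\le Ce^{-\gamma t}|U(h)-U(0)|+Ch\qquad(t,h\ge0). \tag{9}
$$

First let $U(0)\in\mathcal D$. Fix $t$ and put $h=e^{-\gamma t}$. Since $U$ is bounded, (9) gives $|U(t+s)-U(t)|\le Ch$ for $0\le s\le h$. Hence the average

$$
\overline U=\frac1h\int_t^{t+h}U(s)\,ds
$$

lies within $Ce^{-\gamma t}$ of $U(t)$. Moreover, $\overline U\in Y_1$ and

$$
J\overline U=\frac{U(t+h)-U(t)}h-\frac1h\int_t^{t+h}G(U(s))\,ds .
$$

For classical solutions this is the integrated equation, and it passes to mild solutions because $J$ is closed. Both terms on the right are bounded independently of $t$ and $U$. So all these averages lie in one ball $X_0$ of $Y_1$.

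Let $X=\bigcup_{t\ge0}S_tX_0$, which is bounded in $Y$ by Lemma 1. A solution with $U(0)\in X_0$ is classical, and $|U'(0)|\le C$. Dividing (9) by $h$ and letting $h\to0$ gives $|U'(t)|\le C$ for all $t$. Since $JU=U'-G(U)$, the set $X$ is bounded in $Y_1$. ∎

## 5. Proof of the theorem

The set $\mathcal B=\mathcal D\cup X$ is bounded, forward invariant and absorbing, and

$$
\operatorname{dist}(S_t\mathcal B,X)\le Ce^{-\gamma t}. \tag{10}
$$

We use (5) and (7) on $\mathcal B$. Since $\beta<\gamma$, we can fix $T>0$ such that

$$
\theta:=e^{-\beta T}\ge2C_1e^{-\gamma T}.
$$

The sets $\mathcal B_n=S_{nT}\mathcal B$ decrease with $n$.

**Lemma 4.** *There is an integer $K$ such that each $\mathcal B_n$ is a union of at most $K^n$ sets of diameter at most $C\theta^n$.*

*Proof.* By induction, it suffices to show that if $F\subset\mathcal B$ has diameter at most $\rho>0$, then $S_TF$ is a union of at most $K$ sets of diameter at most $\theta\rho$.

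Fix a solution $v$ starting in $F$. For any solution $u$ starting in $F$, (5) shows that $w=(u-v)/\rho$ satisfies

$$
|(w,w_t)|\le Ce^{\omega T}\quad\text{on }[0,T].
$$

The family of all functions obeying this bound does not depend on $F$ or $\rho$. By Rellich and Arzelà–Ascoli, it is totally bounded in $C([0,T];L^2)$. Partition it into $K$ classes of diameter at most $\theta/(2C_1)$ in that space.

This partitions $F$ into at most $K$ parts. If $\xi$ and $\eta$ lie in the same part, (7) gives $|S_T\xi-S_T\eta|\le\theta\rho/2+\theta\rho/2$. ∎

By (10), for each nonempty piece of $\mathcal B_n$ we can choose a point of $X$ within $C\theta^n$ of that piece. These points form a set $N_n\subset X$ with

$$
\#N_n\le K^n,\qquad \operatorname{dist}(\mathcal B_n,N_n)+\operatorname{dist}(N_n,\mathcal B_n)\le C\theta^n. \tag{11}
$$

Define

$$
\mathcal M=\overline{\bigcup_{n\ge0}\ \bigcup_{t\ge0}S_tN_n}\qquad\text{(closure in }Y).
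$$

This set is forward invariant because each $S_t$ is continuous.

**Smoothness and compactness.** We have $\mathcal M\subset\overline X$, and closed balls of $Y_1$ are closed in $Y$ by weak compactness. So $\mathcal M$ is bounded in $Y_1$, hence in $H^4\times H^2_*$ by (3). By Rellich's theorem it is compact in $Y$.

**Attraction.** For $nT\le t<(n+1)T$ we have $S_t\mathcal B\subset\mathcal B_n$. Thus (11) gives $\operatorname{dist}(S_t\mathcal B,\mathcal M)\le C\theta^n\le Ce^{-\beta t}$. By Lemma 1 the same bound holds, with another constant, for every bounded set.

**Dimension.** Fix an integer $r\ge1$ with $e^{\omega T}\theta^r\le\theta$. Given $m\ge1$, divide the sets $S_tN_n$ into three groups.

- If $t\ge mT$, then $S_tN_n\subset\mathcal B_m$.
- If $t<mT$ and $n\ge rm$, then $S_t\mathcal B_n\subset\mathcal B_m$. So (5) and (11) give $\operatorname{dist}(S_tN_n,\mathcal B_m)\le Ce^{\omega mT}\theta^{rm}\le C\theta^m$.
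- The sets with $t<mT$ and $n<rm$ make up at most $rmK^{rm}$ arcs of trajectories in $X$. By Lemma 3, each arc has length at most $CmT$.

By (11), the first two groups are covered by the balls of radius $C\theta^m$ centred at the points of $N_m$. Each arc in the third group is covered by $Cm\theta^{-m}$ balls of that radius. Hence $\mathcal M$ is covered by $Cm^2(K^r/\theta)^m$ closed balls of radius $C\theta^m$. Letting $m\to\infty$ gives

$$
\dim_f\mathcal M\le1+\frac{r\ln K}{\ln(1/\theta)}<\infty .
$$

**The global attractor.** The sets $S_t\mathcal M$ are nonempty, compact and decreasing, so $\mathcal A$ is nonempty and compact. Continuous maps commute with decreasing intersections of compact sets, so $S_s\mathcal A=\mathcal A$ for all $s\geq 0$. (Since $J$ generates a group, solutions are also unique backward in time, and $S_t$ extends to a group on $\mathcal A$.)

Let $O$ be an open neighbourhood of $\mathcal A$, and let $B$ be bounded. By compactness, $S_\tau\mathcal M\subset O$ for some $\tau$. Then $S_\tau^{-1}(O)$ is an open neighbourhood of the compact attracting set $\mathcal M$, so it contains $S_tB$ for all large $t$. Hence $S_{t+\tau}B\subset O$ for all large $t$. This completes the proof. ∎

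## 6. Two by-products

Neither remark is needed for the theorem.

**Remark 1 (the threshold $k/2$ is optimal).** Let $e_j$ be $L^2$-orthonormal eigenfunctions of $A$, and let $B$ be the bounded set of points $\xi_j=(0,e_j)$. Fix $t>0$ and any nonempty compact set $M\subset Y$. Pass to a subsequence along which the solutions $u_j$ converge in $C([0,t];L^2)$ and the points of $M$ nearest to $S_t\xi_j$ converge.

For $z=u_i-u_j$ with $i\ne j$ we have $\Phi(0)=2$. So (8) gives $|S_t\xi_i-S_t\xi_j|^2\to2e^{-kt}$ as $i,j\to\infty$ with $i\neq j$. By the triangle inequality, $\operatorname{dist}(S_tB,M)\ge e^{-kt/2}/\sqrt2$. Thus no compact set attracts $B$ at a rate greater than $k/2$.

**Remark 2 (determining modes).** The determining-modes theorem of [1] also follows. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$. Any two trajectories eventually lie in $\mathcal D$, so applying (7) from late starting times gives $\limsup|Z|\le C_1\limsup\|z\|$ as $t\to\infty$. If $(z(t),e_j)\to0$ for $j\le N$, then $\limsup\|z\|\le\lambda_{N+1}^{-1/2}\limsup|Z|$. Hence $|Z(t)|\to0$ as soon as $\lambda_{N+1}>C_1^2$.

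## Appendix: proof of (3)

Let $Au=f$, and expand $u=\sum_{m\ge1}\phi_m(y)\sin mx$ and $f=\sum_{m\ge1}f_m(y)\sin mx$. Test the equation with $\psi(y)\sin mx$, where $\psi\in H^2(-\ell,\ell)$, and integrate by parts in $x$. Writing $\phi=\phi_m$, we get

$$
\int_{-\ell}^{\ell}\sigma(\phi''-m^2\phi)(\psi''-m^2\psi)+(1-\sigma)(\phi''\psi''+2m^2\phi'\psi'+m^4\phi\psi)=\int_{-\ell}^{\ell}f_m\psi .
$$

The choice $\psi=\phi$ gives

$$
m^{4-j}\|\phi^{(j)}\|\le C\|f_m\|,
$$

first for $j=0$ and then for $j=1,2$. Compactly supported $\psi$ give $\phi''''=f_m+2m^2\phi''-m^4\phi$, so the bound holds for $j=4$. Applying (2) to $\phi''$ gives it for $j=3$. Hence $\|\phi_m\sin mx\|_{H^4}\le C\|f_m\|$. These terms are orthogonal in $H^4(\Omega)$, and summing their squares proves (3). ∎
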